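\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\DeclareMathOperator{\colim}{colim}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{Embedding theorems for pushouts along arbitrary monomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adhesive category, quasitopos, pushout, van Kampen square, embedding theorem}
\subjclass[2020]{18A30, 18B15, 18B25}

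\begin{document}

\begin{abstract}
We find the exactness conditions which relate pullbacks to pushouts along arbitrary monomorphisms in a quasitopos: the pushouts are stable, and they are pullbacks up to an epimorphism. This follows from an embedding theorem valid for every pullback-stable class of monomorphisms containing the split ones. We also embed every small $\M,\N$-adhesive category with pullbacks in a topos, determine the colimits of any shape which an embedding in a Grothendieck quasitopos can preserve, and obtain a representation by relations of optimal arity. Counterexamples show that the hypotheses are needed.
\end{abstract}

\maketitle

\section{Introduction}

The adhesive categories of Lack and Soboci\'nski \cite{LS} are those in which pullbacks and pushouts along monomorphisms behave as in a topos. Two theorems justify this description: toposes are adhesive \cite{LS-topos}, and every small adhesive category embeds in a topos \cite{Lack}. Here and below, an \emph{embedding} is a fully faithful functor which preserves pullbacks, and \emph{stable} means stable under pullback.

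Garner and Lack \cite{GL} varied the notion in two ways, replacing monomorphisms by regular monomorphisms, and toposes by quasitoposes. They proved that pushouts along regular monomorphisms are preserved by an embedding in a topos just when they are van Kampen, and by an embedding in a quasitopos just when they are stable and are pullbacks. In the latter case they call the category \emph{rm-quasiadhesive}. They explicitly left aside the remaining combination, that of all monomorphisms with quasitoposes. Later, Castelnovo and Miculan \cite{CM} extended the embedding in a topos to $\M,\N$-adhesive categories, in which one pushes out members of a class $\M$ along members of a class $\N$. Their theorem requires additional hypotheses on the two classes.

In this paper we settle the remaining combination, remove those hypotheses, and examine how much further such theorems can go. We shall be concerned with squares as on the left below, and with cubes over them as on the right.
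\begin{equation}\label{sq}
\vcenter{\xymatrix{
C \ar[r]^f \ar[d]_m & B \ar[d]^n \\ A \ar[r]_g & D }}
\qquad\qquad
\vcenter{\xymatrix @R1pc @C1pc {
& C' \ar[dl]_{m'} \ar'[d][dd] \ar[rr]^{f'} && B' \ar[dl]^{n'} \ar[dd] \\
A' \ar[dd] \ar[rr]^(0.7){g'} && D' \ar[dd] \\
& C \ar'[r][rr]^(0.5){f} \ar[dl]_{m} && B \ar[dl]^{n} \\
A \ar[rr]_{g} & & D }}
\end{equation}

\begin{definition}
In a category with pullbacks, the square \eqref{sq} is
\begin{enumerate}[(i)]
\item a \emph{quasi-pullback} if the comparison $c\colon C\to A\times_DB$ is a stable epimorphism;
\item \emph{van Kampen} if it is a stable pushout and, in every cube over it whose left and back faces are pullbacks and whose top face is a pushout, the front and right faces are pullbacks;
\item \emph{quasi-van Kampen} if the same holds, except that the front and right faces need only be quasi-pullbacks.
\end{enumerate}
\end{definition}

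Our first result is proved as Theorem~\ref{thmA}.

\subsection*{Theorem A}
\emph{Let $\C$ be a small category with pullbacks, and $\M$ a stable class of monomorphisms which contains the split monomorphisms and along which pushouts exist. There is an embedding of $\C$ in a quasitopos preserving pushouts along $\M$ if and only if these pushouts are stable and are quasi-pullbacks.}

\medskip

When $\M$ consists of the regular monomorphisms this is \cite[Theorem~D]{GL}. When $\M$ consists of all monomorphisms it is the missing case, and there it suffices that the pushouts be stable and that each $c$ be epic. One might expect it to be enough that $\C$ be rm-quasiadhesive with stable pushouts along all monomorphisms; Example~\ref{ex:paths} shows that it is not. Nor can the hypothesis on split monomorphisms be omitted. Example~\ref{ex:hyper} is a category of hypergraphs which is $\M$-adhesive in the weak sense common in graph rewriting \cite{EGH}, and which has no such embedding.

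For general classes, the right conditions are those involving cubes. An \emph{$\M,\N$-pushout} is a pushout \eqref{sq} with $m\in\M$ and $f\in\N$. The following is Theorem~\ref{thmB}.

\subsection*{Theorem B}
\emph{Let $\C$ be a small category with pullbacks, and let $\M$ and $\N$ be stable classes of morphisms such that $\M,\N$-pushouts exist. Suppose that $\M$ consists of monomorphisms, and that $\N$ contains the diagonal $C\to C\times_BC$ of each of its members $C\to B$. There is an embedding of $\C$ in a topos (respectively, a quasitopos) preserving $\M,\N$-pushouts if and only if these are van Kampen (respectively, quasi-van Kampen).}

\medskip

The condition on diagonals holds in any $\M,\N$-adhesive category with pullbacks. Thus every small category of this kind embeds in a topos, with no condition on unions or on split monomorphisms. Examples~\ref{ex:vk} and~\ref{ex:group} show that neither the diagonals nor the pullbacks can be dispensed with.

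Both theorems rest on a criterion for colimits of any shape, Theorem~\ref{thmC}. It uses a weakening of Kock's notion of postulated colimit \cite{Kock}, given in Definition~\ref{def:post}.

\subsection*{Theorem C}
\emph{A small colimit in a small category with pullbacks is preserved by some embedding in a Grothendieck quasitopos if and only if it is quasi-postulated. A single embedding preserves all such colimits.}

\medskip

The criterion is infinitary, and unavoidably so: once all pushouts are admitted, no first-order axioms will do (Example~\ref{ex:ultra}). For colimits other than pushouts along monomorphisms we treat only Grothendieck quasitoposes, and make no claim about elementary ones.

Finally, at the cost of fullness, the quasitopos can be made explicit. For a cardinal $\kappa$, write $\Rel_\kappa$ for the category of sets $V$ equipped with a relation $R\subseteq V^\kappa$. The next statement combines Theorem~\ref{thmD} and Proposition~\ref{prop:sharp}.

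\subsection*{Theorem D}
\emph{Let $\kappa$ be infinite, and let $\C$ be a category with pullbacks and at most $\kappa$ morphisms. There is a faithful, conservative functor $\C\to\Rel_\kappa$ which preserves pullbacks, as well as every pushout along a monomorphism that is preserved by some embedding in a quasitopos. For no infinite $\kappa$ can the arity be lowered.}

\medskip

Thus a lemma about finite diagrams of pullbacks and pushouts along monomorphisms in a quasitopos can be checked on elements in $\Rel_\omega$. Simple graphs do not suffice for this purpose, nor do relations of any fixed finite arity.

Sections~\ref{sect:qpb} and~\ref{sect:VK} contain the elementary arguments behind Theorems~A and~B. The embeddings are constructed in Section~\ref{sect:emb}, and the representation by relations in Section~\ref{sect:rel}. Section~\ref{sect:ex} contains the counterexamples.

\section{Quasi-pullbacks}\label{sect:qpb}

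Let $\C$ be a category with pullbacks. A family $(U_a\to X)$ is \emph{effective-epic} if any morphisms $U_a\to Z$ which agree on the $U_a\times_XU_b$ are induced by a unique $X\to Z$. Call a family a \emph{cover} if all its pullbacks are effective-epic, and a \emph{quasi-cover} if all its pullbacks are jointly epic. Covers are quasi-covers, and quasi-covers are closed under composition. The legs of a stable colimit form a cover, since a family agreeing on the pairwise pullbacks is in particular a cocone.

\begin{lemma}\label{lem:reflect}
A faithful functor preserving pullbacks reflects quasi-covers. An embedding reflects covers and stable colimits.
\end{lemma}

\begin{proof}
A faithful functor reflects jointly epic families, and an embedding reflects effective-epic families and colimits. Apply this to each pullback of the given family or cocone.
\end{proof}

Consider a square \eqref{sq} with $m$ monic. Following \cite{GL}, write $f_1,f_2\colon C_2\to C$ and $g_1,g_2\colon A_2\to A$ for the kernel pairs of $f$ and $g$. Write $\gamma\colon C\to C_2$ and $\delta\colon A\to A_2$ for the diagonals, and $m_2\colon C_2\to A_2$ for the map induced by $m$.

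\begin{definition}
A stable pushout \eqref{sq} with $m$ monic is \emph{quasi-tight} if
\begin{enumerate}[(T1)]
\item $n$ is monic;
\item $c\colon C\to A\times_DB$ is a stable epimorphism;
\item $\{\delta,m_2\}$ is a quasi-cover of $A_2$.
\end{enumerate}
It is \emph{tight} if moreover $c$ is invertible and $\{\delta,m_2\}$ is a cover.
\end{definition}

In $\Set$, condition (T3) says that $g$ identifies no elements other than those identified by $f$. The pair $\{\delta,m_2\}$ plays the same role in \cite{LS-topos,Lack,GL}. We shall show that (T2) implies (T1) always, and implies (T3) when enough pushouts are available.

\begin{proposition}\label{prop:mono}
If \eqref{sq} is a stable pushout and a quasi-pullback, with $m$ monic, then $n$ is monic.
\end{proposition}

\begin{proof}
Pulling back along $n$ gives a pushout
$$\xymatrix{
C\times_DB \ar[r]^{f\times1} \ar[d]_{m\times1} & B\times_DB \ar[d]^{\pi_2} \\
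A\times_DB \ar[r]_-{\pi_2} & B. }$$
The map $c$ is the composite of $(1,f)\colon C\to C\times_DB$ with the monomorphism $m\times1$. So $(1,f)$ is a pullback of $c$, and is therefore epic. It equalizes the maps $f\pi_1,\pi_2\colon C\times_DB\to B$, which must then be equal. Hence $\pi_2\colon A\times_DB\to B$ and $\pi_1\colon B\times_DB\to B$ form a cocone, and there is a $v\colon B\to B$ with $v\pi_2=\pi_1$ on $B\times_DB$. Restriction to the diagonal gives $v=1$, so the two projections of $B\times_DB$ agree.
\end{proof}

The first paragraph of the next proof uses the construction of the cokernel pair of a union from \cite[Proposition~4.4]{GL}, which goes back to \cite{JLS}.

\begin{proposition}\label{prop:main}
Let $\M$ be a stable class of monomorphisms containing the split monomorphisms. If pushouts along $\M$ exist, are stable, and are quasi-pullbacks, then they are quasi-tight.
\end{proposition}

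\begin{proof}
Let \eqref{sq} be a pushout with $m\in\M$; only (T3) remains to be proved. Put $X=A_2$ and $U=C\times_DA$, and let $m_1\colon U\to X$ be $m\times1$. Both $m_1$ and the split monomorphism $\delta$ lie in $\M$. Let $t_0,t_1\colon X\to X_1$ be the cokernel pair of $\delta$, with codiagonal $X_1\to X$. Put $U_1=U\times_XX_1$. The projection $U_1\to X_1$ lies in $\M$, so we may form the pushout
$$\xymatrix{
U_1 \ar[r] \ar[d] & U \ar[d] \\ X_1 \ar[r]_q & Y. }$$
There is an induced map $Y\to X$, which is a common retraction of $s_0=qt_0$ and $s_1=qt_1$. By stability, $U_1$ is the cokernel pair of $U\times_XA\to U$, and $U_1\to U$ is its codiagonal. A map out of $Y$ therefore amounts to a pair of maps out of $X$ which agree on $\delta$ and on $m_1$, and $(s_0,s_1)$ is the universal such pair. Both pushouts are stable, so this description persists after pulling back along any $T\to X$. Consequently $\{\delta,m_1\}$ is a quasi-cover as soon as $s_0=s_1$.

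Since $s_0$ and $s_1$ have a common retraction, the pullback $w\colon W\to X$ of $s_0$ along $s_1$ is their equalizer. It lies in $\M$, because $s_0$ is split, and both $\delta$ and $m_1$ factor through it. Consider the squares
$$\xymatrix{
U \ar[r]^-{f\times1} \ar[d]_{m_1} & B\times_DA \ar[d]^{\pi_2} \\ X \ar[r]_{g_2} & A }
\qquad\qquad
\xymatrix{
W \ar[r]^{g_2w} \ar[d]_{w} & A \ar[d]^{1} \\ X \ar[r]_{g_2} & A. }$$
The left one is the pullback of \eqref{sq} along $g$, and so is a pushout. We claim that the right one is a pushout too. Let $x\colon X\to Z$ and $y\colon A\to Z$ satisfy $xw=yg_2w$. Then $xm_1=yg_2m_1=y\pi_2(f\times1)$, so the left square gives $x=x'g_2$ for some $x'$. Moreover $x'=x\delta=yg_2\delta=y$. Thus $x=yg_2$, which proves the claim.

The right square is then a pushout along a member of $\M$, and hence a quasi-pullback. Its comparison map is $w$ itself. So $w$ is epic, $s_0=s_1$, and $\{\delta,m_1\}$ is a quasi-cover.

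Finally, $m_2$ is the composite of $m_1$ with the map
$$C\times_BC\longrightarrow C\times_B(B\times_DA)=U.$$
This map is a pullback of $c$, and so is a stable epimorphism. Hence $\{\delta,m_2\}$ is a quasi-cover.
\end{proof}

In the two cases of most interest, the quasi-pullback condition simplifies.

\begin{lemma}\label{lem:simplify}
Let \eqref{sq} be a square with $m$ monic and $c$ epic. If $m$ is regular, then the square is a pullback. If pushouts along all monomorphisms are stable, then it is a quasi-pullback.
\end{lemma}

\begin{proof}
We have $m=\pi_1c$. A regular monomorphism is extremal, which gives the first statement. For the second, $c$ is monic, and to say that it is epic is to say that its pushout along itself is given by a pair of identities. Stability of this pushout makes every pullback of $c$ epic.
\end{proof}

\section{Van Kampen cubes}\label{sect:VK}

In \cite{Lack,GL}, condition (T3) is obtained from properties of the union of $\delta$ and $m_2$. Here we obtain it by applying the van Kampen condition to a single cube, so that nothing need be known about unions. The first, simpler cube in the proof is the usual one from \cite{LS}.

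\begin{proposition}\label{prop:VK}
Let \eqref{sq} be a square with $m$ monic, and suppose that the pushout of $m$ along $\gamma\colon C\to C_2$ exists and is stable. If the square is van Kampen, then it is tight. If it is quasi-van Kampen, then it is quasi-tight.
\end{proposition}

\begin{proof}
Take the cube with $C'=A'=C$ and $B'=D'=B$, in which $m'$ and $n'$ are identities and the front face is the given square. The top face is a pushout, the back face is a pullback, and the left face is a pullback because $m$ is monic. So the given square is a pullback or a quasi-pullback, according to the hypothesis. In either case $n$ is monic, by Proposition~\ref{prop:mono}.

Now let $i\colon A\to E$ and $\ell\colon C_2\to E$ be the pushout of $m$ and $\gamma$. Define $u\colon E\to A_2$ by $ui=\delta$ and $u\ell=m_2$, and put $h_r=g_ru$ for $r=1,2$. Then $h_ri=1$ and $h_r\ell=mf_r$, and the cube
$$\xymatrix @R1pc @C1pc {
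& C_2 \ar[dl]_{\ell} \ar'[d][dd]^{f_1} \ar[rr]^{f_2} && C \ar[dl]^{m} \ar[dd]^{f} \\
E \ar[dd]_{h_1} \ar[rr]^(0.7){h_2} && A \ar[dd]^(0.7){g} \\
& C \ar'[r][rr]^(0.5){f} \ar[dl]_{m} && B \ar[dl]^{n} \\
A \ar[rr]_{g} & & D }$$
commutes. Its back face is a pullback by definition. Pasting its top face onto the pushout defining $E$ gives the pushout of $m$ along $f_2\gamma=1$, so the top face is a pushout.

For the left face, let $E_0\to E$ be the pullback of $m$ along $h_1$. The inverse image of $E_0$ along $i$ is $C$, and its inverse image along $\ell$ is all of $C_2$. By stability, $E_0$ is the pushout of $1\colon C\to C$ and $\gamma$. Thus $C_2\to E_0$ is invertible, and the left face is a pullback.

The comparison map of the front face is $u$. It is therefore invertible in the van Kampen case, and a stable epimorphism in the quasi-van Kampen case. Since $\{i,\ell\}$ is a cover, $\{\delta,m_2\}=\{ui,u\ell\}$ is accordingly a cover or a quasi-cover.
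\end{proof}

As toposes are adhesive \cite{LS-topos}, we recover the known fact that \emph{in a topos, every pushout along a monomorphism is tight}.

\section{Embeddings}\label{sect:emb}

A \emph{Grothendieck quasitopos} is the category of those sheaves for a topology $j$ on a small category which are separated for a topology $k\supseteq j$; see \cite{BP,GL-qt}. We use two standard facts about an arbitrary quasitopos $\Q$, for which see \cite[A2.6]{Elephant}. First, colimits in $\Q$ are stable. Second, the coarse objects of $\Q$ form a reflective subcategory which is a topos, and the reflection $L$ preserves finite limits and has monic unit. In particular $L$ is faithful. When $\Q$ is a Grothendieck quasitopos, $L$ is the associated sheaf functor for $k$, and its codomain is a Grothendieck topos.

\begin{lemma}\label{lem:necessary}
Let \eqref{sq} be a square in $\C$ with $m$ monic. If a faithful, pullback-preserving functor $H$ into a quasitopos sends it to a pushout, then it satisfies \textup{(T1)--(T3)}.
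\end{lemma}

\begin{proof}
The functor $LH$ is faithful and preserves pullbacks. It sends the square to a pushout along a monomorphism in a topos, which is tight. Now apply Lemma~\ref{lem:reflect}, and the fact that faithful functors reflect monomorphisms.
\end{proof}

Let $\C$ be small. The covers generate the canonical topology $j$, the largest for which the representables are sheaves. The quasi-covers generate the largest topology $k$ for which the representables are separated \cite[II.2]{SGA}. In each case a sieve is covering just when it is a cover or a quasi-cover, respectively. Write $\E(\C)$ for the topos of $j$-sheaves, and $\Q(\C)$ for the Grothendieck quasitopos of $k$-separated $j$-sheaves. The Yoneda functor gives embeddings of $\C$ in both, and these preserve all existing limits.

Let $(X_i\to D)$ be a cocone under a small diagram in $\C$. For a zigzag
$$z=(i=i_0\leftarrow i_1\to i_2\leftarrow\dots\to i_{2r}=i'),\qquad r\ge0,$$
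in the indexing category, let $X_z$ be the limit of the corresponding zigzag in $\C$. This is an iterated pullback, and there is a canonical map $X_z\to X_i\times_DX_{i'}$.

\begin{definition}\label{def:post}
A stable colimit $(X_i\to D)$ is \emph{postulated} if, for all $i$ and $i'$, the maps $X_z\to X_i\times_DX_{i'}$ form a cover as $z$ ranges over the zigzags from $i$ to $i'$. It is \emph{quasi-postulated} if they form a quasi-cover.
\end{definition}

The first notion is that of \cite{Kock}, taken for the canonical topology. The part of the next theorem which concerns toposes is essentially known from \cite{Kock,GL-lex}.

\begin{theorem}\label{thmC}
For a small colimit in a small category $\C$ with pullbacks, the following are equivalent:
\begin{enumerate}[(i)]
\item it is quasi-postulated;
\item it is preserved by $\C\to\Q(\C)$;
\item it is preserved by some embedding in a Grothendieck quasitopos.
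\end{enumerate}
The same holds with ``postulated'', $\E(\C)$, and ``Grothendieck topos''.
\end{theorem}

\begin{proof}
Assume (i). For (ii) we must show that each $F\in\Q(\C)$ sends the colimit to a limit. Let elements $x_i\in FX_i$ be compatible with the maps of the diagram. Then $x_i$ and $x_{i'}$ have the same restriction to each $X_z$. Since $F$ is $k$-separated, they have the same restriction to $X_i\times_DX_{i'}$. The $X_i\to D$ form a cover and $F$ is a $j$-sheaf, so the $x_i$ come from a unique element of $FD$.

Clearly (ii) implies (iii). Let $H$ be as in (iii). The colimit is stable by Lemma~\ref{lem:reflect}. For any small colimit in a Grothendieck topos, the zigzag families are jointly epic, and hence are covers. Indeed, this holds in $\Set$ by the construction of colimits there, so it holds in presheaves, and it is preserved by sheafification. Apply this to the image of our colimit under $LH$. Lemma~\ref{lem:reflect} then gives (i).

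For toposes the proof is the same, with $j$ in place of $k$ and $H$ in place of $LH$.
\end{proof}

For pushouts along monomorphisms, a few short zigzags suffice. As a result the criterion applies to elementary quasitoposes as well.

\begin{proposition}\label{prop:square}
For a pushout along a monomorphism in a small category $\C$ with pullbacks, the following are equivalent:
\begin{enumerate}[(i)]
\item it is quasi-tight;
\item it is preserved by $\C\to\Q(\C)$;
\item it is preserved by some embedding in a quasitopos.
\end{enumerate}
The same holds with ``tight'', $\E(\C)$, and ``topos''.
\end{proposition}

\begin{proof}
Assume (i). The diagonal $B\to B\times_DB$, the map $c$, and the maps $\delta$ and $m_2$ all arise from zigzags; for $m_2$ the zigzag is $A\leftarrow C\to B\leftarrow C\to A$. So (T1)--(T3) give the condition of Definition~\ref{def:post} for all pairs of vertices taken from $A$ and $B$. The pairs involving $C$ follow by pulling back along $m$, which has the effect of prolonging each zigzag from $A$ to $C$. Thus the pushout is quasi-postulated, and Theorem~\ref{thmC} gives (ii).

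Clearly (ii) implies (iii), and (iii) implies (i) by Lemmas~\ref{lem:reflect} and~\ref{lem:necessary}. For toposes, argue in the same way, using the fact that embeddings reflect tightness.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{theorem}\label{thmA}
Let $\C$ be a small category with pullbacks, and $\M$ a stable class of monomorphisms which contains the split monomorphisms and along which pushouts exist. The following are equivalent:
\begin{enumerate}[(i)]
\item pushouts along $\M$ are stable and are quasi-pullbacks;
\item they are preserved by $\C\to\Q(\C)$;
\item they are preserved by some embedding in a quasitopos.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:main}, condition (i) holds just when all these pushouts are quasi-tight. Now apply Proposition~\ref{prop:square}.
\end{proof}

By Lemma~\ref{lem:simplify}, the choice of the regular monomorphisms gives \cite[Theorem~D]{GL}, while the choice of all monomorphisms gives the following.

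\begin{corollary}\label{cor:all}
A small category with pullbacks and with pushouts along monomorphisms has an embedding in a quasitopos preserving these pushouts if and only if each of them is stable and has $C\to A\times_DB$ epic.
\end{corollary}

\begin{theorem}\label{thmB}
Let $\C$, $\M$ and $\N$ be as in Theorem~B. The following are equivalent:
\begin{enumerate}[(i)]
\item $\M,\N$-pushouts are quasi-van Kampen;
\item they are preserved by $\C\to\Q(\C)$;
\item they are preserved by some embedding in a quasitopos.
\end{enumerate}
The same holds with ``van Kampen'', $\E(\C)$, and ``topos''.
\end{theorem}

\begin{proof}
Assume (i), in either form, and let \eqref{sq} be an $\M,\N$-pushout. Since $\gamma\in\N$, the pushout of $m$ along $\gamma$ exists and is stable. So Propositions~\ref{prop:VK} and~\ref{prop:square} give (ii), which implies (iii).

Let $H$ be as in (iii). The $\M,\N$-pushouts are stable by Lemma~\ref{lem:reflect}. Take a cube over one of them, with left and back faces pullbacks and top face a pushout. Since $\M$ and $\N$ are stable, the top face is an $\M,\N$-pushout, and so is preserved by $H$. Toposes are adhesive, so $LH$ sends the front and right faces to pullbacks. By Lemma~\ref{lem:reflect} these faces are quasi-pullbacks. If the codomain of $H$ is a topos, then $H$ itself sends them to pullbacks, and so they are pullbacks.
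\end{proof}

In an $\M,\N$-adhesive category in the sense of \cite{CM}, the classes $\M$ and $\N$ are stable, and $\M,\N$-pushouts exist and are van Kampen. Moreover $\N$ contains the isomorphisms, and contains $v$ whenever it contains $u$ and $uv$. If pullbacks exist and $f\in\N$, then $f_1\in\N$ and $f_1\gamma=1$, whence $\gamma\in\N$. The case where $\N$ consists of all morphisms includes the adhesive HLR categories of \cite{EGH}.

\begin{corollary}\label{cor:MN}
Every small $\M,\N$-adhesive category with pullbacks, and in particular every small adhesive HLR category with pullbacks, has an embedding in a Grothendieck topos which preserves $\M,\N$-pushouts and all existing limits.
\end{corollary}

\section{Relations}\label{sect:rel}

The morphisms of $\Rel_\kappa$ are the functions which preserve the relation. We call the elements of $V$ \emph{vertices}. Pullbacks are formed separately on $V$ and on $R$. Colimits are formed on $V$, the relation being the union of the images of the given ones. The regular monomorphisms are the injections whose domain carries the induced relation. The category is a Grothendieck quasitopos, consisting of separated presheaves on $\kappa$ parallel arrows.

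Fix an infinite $\kappa$, and a category $\C$ with pullbacks and at most $\kappa$ morphisms. Recall that a functor $p\colon\C\to\Set$ is \emph{flat} if its category of elements is cofiltered, or equivalently if it is a filtered colimit of representables. Flat functors preserve pullbacks. Those considered below will all have at most $\kappa$ elements.

Let $\tau$ be one of the topologies $j$ and $k$. A \emph{$\tau$-model} is a flat functor which sends finite $\tau$-covering families to jointly surjective ones. A sieve $\Phi$ on $T$ is \emph{$\tau$-closed} if it contains a morphism whenever it contains the composites of that morphism with the members of a $\tau$-covering family. An element $t\in pT$ \emph{avoids} $\Phi$ if it lies in the image of $p\varphi$ for no $\varphi\in\Phi$. The next lemma is the argument of Deligne's completeness theorem \cite[VI.9]{SGA}, started from a given flat functor.

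\begin{lemma}\label{lem:deligne}
If $p$ is flat and $t\in pT$ avoids a $\tau$-closed sieve $\Phi$, then there are a $\tau$-model $q$ and a natural transformation $\alpha\colon p\to q$ such that $\alpha t$ avoids $\Phi$.
\end{lemma}

\begin{proof}
Let $(U_a\to Y)$ be a finite $\tau$-covering family, and $y\in pY$. Write $p=\colim_\nu\C(T_\nu,-)$, where the $T_\nu$ form a cofiltered system with compatible maps to $T$ and $Y$ representing $t$ and $y$. Put $p_a=\colim_\nu\C(T_\nu\times_YU_a,-)$. This is flat, it receives a map from $p$, and the image of $y$ in it lifts to $U_a$.

Suppose that for every $a$ the image of $t$ in $p_a$ fails to avoid $\Phi$. There are only finitely many $a$, so for some $\nu$ all the maps $T_\nu\times_YU_a\to T$ lie in $\Phi$. As $\Phi$ is closed, it contains $T_\nu\to T$, contrary to the hypothesis on $t$. So the image of $t$ avoids $\Phi$ in some $p_a$.

There are at most $\kappa$ pairs consisting of a finite family and an element $y$ of $p$. Treat them in turn, taking colimits at limit stages, and then repeat the whole process $\omega$ times. Filtered colimits preserve flatness and avoidance, and the bound $\kappa$ on the number of elements is maintained. The final colimit is the required $q$.
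\end{proof}

We use two kinds of closed sieve. The sieve of maps equalizing a pair $u,v\colon T\to X$ is $k$-closed, hence $j$-closed; by flatness, $t$ avoids it just when $(pu)t\ne(pv)t$. The sieve generated by a monomorphism is $j$-closed, since the representables are $j$-sheaves.

\begin{theorem}\label{thmD}
There is a faithful, conservative functor $\C\to\Rel_\kappa$ which preserves pullbacks and all quasi-tight pushouts.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:deligne} to identity elements of representables, with each kind of closed sieve. This gives a set $P$ of at most $\kappa$ $j$-models such that any two distinct parallel morphisms are separated by some $p\in P$, and any non-invertible monomorphism is sent to a non-surjection by some $p\in P$. The functor $R=\coprod_{p\in P}p$ is faithful and preserves pullbacks. It is also conservative: if it inverts $h$, then it inverts the diagonal of $h$, so $h$ is monic, and so $h$ is invertible.

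Let $p\in P$, and let $x,x'\in pX$ be distinct. By flatness, $x=(pu)t$ and $x'=(pv)t$ for some $u,v\colon T\to X$ and $t\in pT$. The lemma gives a map from $p$ to a $k$-model which keeps $x$ and $x'$ distinct. There are at most $\kappa$ such pairs. We thus obtain, for each $p$, a jointly injective family $(\alpha_{p,i}\colon p\to q_{p,i})_{i<\kappa}$, where each $q_{p,i}$ is either a $k$-model or, to fill unused indices, the constant functor at a singleton.

A $k$-model $q$ preserves any quasi-tight pushout \eqref{sq}. Indeed, $qm$ and $qn$ are injective, and $qg$ and $qn$ are jointly surjective. By (T2) and (T3), $qg$ maps $qA\setminus qC$ injectively into $qD\setminus qB$. It follows that $V=\coprod_{p,i}q_{p,i}$ preserves pullbacks and quasi-tight pushouts.

Sending $x\in pX$ to $(\alpha_{p,i}x)_{i<\kappa}$ defines a natural injection $RX\to(VX)^\kappa$, and so a functor $(V,R)\colon\C\to\Rel_\kappa$. It is faithful and conservative because $R$ is, and it preserves pullbacks because $V$ and $R$ do. It preserves a quasi-tight pushout because $V$ does and because $\{g,n\}$, being a cover, is sent by $R$ to a jointly surjective pair.
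\end{proof}

By Proposition~\ref{prop:square}, this proves the positive part of Theorem~D. It remains to see that the arity is optimal.

\begin{proposition}\label{prop:sharp}
For each infinite $\kappa$ there is a category with $\kappa$ morphisms which satisfies the conditions of Corollary~\ref{cor:all}, but has no conservative functor to $\Rel_\lambda$ preserving pullbacks and pushouts along monomorphisms for any cardinal $\lambda<\kappa$.
\end{proposition}

\begin{proof}
Let $X\in\Rel_\kappa$ have vertex set $\kappa$ and a single related tuple, the identity $\kappa\to\kappa$. Give the sets $X^-=\kappa$, $X_\alpha=\kappa\setminus\{\alpha\}$ and $P_\alpha=\{\alpha\}$, for $\alpha<\kappa$, the empty relation. Then $e\colon X^-\to X$ is monic and epic but not invertible. Each $X_\alpha\to X$ is the pullback of its cokernel pair, and $X^-$ is the pushout of $P_\alpha$ and $X_\alpha$ over the empty object.

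Take a small full subcategory of $\Rel_\kappa$ which contains these objects and is closed under pullbacks and pushouts. By the L\"owenheim--Skolem theorem it has an elementary subcategory $\C$ with $\kappa$ morphisms, containing these objects and the inclusions between them. The facts just listed, and the conditions of Corollary~\ref{cor:all}, are first-order and so hold in $\C$.

Let $H\colon\C\to\Rel_\lambda$ preserve pullbacks and pushouts along monomorphisms. Then $He$ is monic and epic, hence bijective on vertices, and each $HX_\alpha$ is a regular subobject of $HX$. A vertex of $HX$ outside $HX_\alpha$ lies in $HP_\alpha$, and therefore in $HX_\beta$ for all $\beta\ne\alpha$. So each vertex lies outside at most one $HX_\alpha$. Since $\lambda<\kappa$, any related tuple of $HX$ has all its entries in some one $HX_\alpha$. It is then related in $HX_\alpha$, and so in $HX^-$. Thus $He$ is invertible.
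\end{proof}

\section{Counterexamples}\label{sect:ex}

Our first example shows that Corollary~\ref{cor:all} asks for strictly more than being rm-quasiadhesive with stable pushouts.

\begin{example}\label{ex:paths}
Work with presheaves of finite sets on the category of non-empty finite sets, and let $I$ be represented by $2=\{0,1\}$. Then $X^I(n)=X(n\times2)$, so $(-)^I$ preserves limits and colimits. We call the elements of $X^I$ \emph{paths}, and identify $X$ with the constant paths. Let $\mathscr S$ be the category of triples $(X,R,S)$, where the \emph{markings} $R$ and $S$ are subpresheaves of $X^I$ containing $X$, and morphisms preserve both markings. Finite limits in $\mathscr S$ are formed componentwise. Pushouts are formed on $X$, with the unions of the images as markings, and they are stable. Let $\K$ be the full subcategory given by $R\cap S=X$. It is closed under finite limits.

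\emph{Pushouts in $\K$ exist and are stable.} Given $Z=(X,R,S)$, put $W=R\cap S$. Let $Z^+$ be the coequalizer of the maps $W\times I\to X$ sending $(w,i)$ to $w(i)$ and to $w(0)$, equipped with the image markings. Any map from $Z$ to an object of $\K$ factors uniquely through $Z^+$. The colimit $\bar Z$ of $Z\to Z^+\to Z^{++}\to\cdots$ lies in $\K$, since a doubly marked path is doubly marked at some finite stage and constant at the next. So $\bar Z$ is the reflection of $Z$ into $\K$.

Suppose given $Z\to Y\leftarrow Y'$ with $Y,Y'\in\K$. The paths in $W$ become constant in $Y$, which gives a map from $W$ to the underlying presheaf of $Y$. Then $Z^+\times_YY'$ is the coequalizer of the two maps $(W\times_YY')\times I\to X\times_YY'$, with the image markings. Each element of $W\times_YY'$ determines a doubly marked path of $Z\times_YY'$. Hence any map from $Z\times_YY'$ to an object of $\K$ factors uniquely through $Z^+\times_YY'$. Iterating, we find that $\bar Z\times_YY'$ is the reflection of $Z\times_YY'$. Taking $Z$ to be the pushout in $\mathscr S$ of a span in $\K$, and $Y=\bar Z$, proves the claim.

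\emph{$\K$ is rm-quasiadhesive.} If $m\colon C\to A$ is a regular monomorphism, then $C$ carries the markings induced from $A$. Form a pushout \eqref{sq} in $\mathscr S$. Pointwise, $D^I$ is the disjoint union of $B^I$ and $A^I\setminus C^I$, and the markings on these two parts are those of $B$ and of $A$. So $D$ lies in $\K$, and the square is a pullback.

\emph{Monomorphisms in $\K$ are not stable under pushout.} Let
$$C=(I,I,I),\qquad A=(I,I^I,I),\qquad B=(I,I,I^I),$$
with $m$ and $f$ the identity on $I$. Their pushout in $\mathscr S$ is $(I,I^I,I^I)$. There the identity path is doubly marked, so the pushout in $\K$ is the terminal object. Since $B$ has two points, $n$ is not monic. By Lemma~\ref{lem:necessary}, no faithful, pullback-preserving functor into a quasitopos preserves this pushout.
\end{example}

The next example shows that Theorem~A fails without the split monomorphisms, even when every member of $\M$ is an adhesive morphism in the sense of \cite{GL}.

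\begin{example}\label{ex:hyper}
By a \emph{hypergraph} we mean a finite set $X$ of vertices, together with a finite set of edges $y$, each having a non-empty support $e_y\subseteq X$. A morphism consists of maps on vertices and on edges which carry the support of an edge into the support of its image. Pullbacks are formed on vertices, edges and supports, after which edges with empty support are discarded. Let $\M$ consist of the maps which, up to isomorphism, merely adjoin edges. This class is stable.

If $m\in\M$, the pushout $D$ in \eqref{sq} is obtained by adjoining to $B$ the new edges $y$ of $A$, with supports $f(e_y)$. The square is a pullback, and $n\in\M$. To see that the pushout is stable, consider $T\to D$ and an edge $t$ of $T$ lying over a new edge $y$. The support of $(y,t)$ in $A\times_DT$ maps onto $e_t$, because $e_t$ maps into $f(e_y)$. In particular it is non-empty. So the pullback of the square is again a pushout of the form just described.

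In a cube over such a pushout with vertical maps in $\M$, the van Kampen condition reduces to the same condition for the sets of edges, where it holds. Thus hypergraphs are $\M$-adhesive in the sense of \cite{EGH}.

Now let $C$ and $B$ be edgeless, with vertex sets $\{0,1\}$ and $\{*\}$, and let $A$ be $C$ with one edge, of support $\{0,1\}$. Then $D$ has one vertex and one edge, and $A_2$ has vertex set $\{0,1\}^2$ and one edge, supported on all four vertices. Pull back $\{\delta,m_2\}$ along the map $D\to A_2$ which picks out the vertex $(0,1)$. The result is $\{\emptyset\to D,\ B\to D\}$. This is not jointly epic, as the two maps from $D$ to a vertex with two edges show. So (T3) fails, and no faithful, pullback-preserving functor into a quasitopos preserves this pushout.
\end{example}

The two examples which follow concern the hypotheses of Theorem~B. The first shows in particular that an individual van Kampen square along a monomorphism need not be preserved by any embedding in a topos, or even in a quasitopos.

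\begin{example}\label{ex:vk}
Consider the hypergraphs in which every edge is supported on all the vertices. They form a full subcategory closed under pullbacks, whose objects are pairs of finite sets $(X,Y)$ with $Y$ empty if $X$ is. Up to isomorphism, let $\M$ consist of the maps $(X,\emptyset)\to(X,Y)$, and $\N$ of the projections $(2\times X,\emptyset)\to(X,\emptyset)$. Both classes are stable, and the $\M,\N$-pushouts are the squares
$$\xymatrix{
(2\times X,\emptyset) \ar[r] \ar[d] & (X,\emptyset) \ar[d] \\
(2\times X,Y) \ar[r] & (X,Y). }$$
The pullback of this square along a map $(X',Y')\to(X,Y)$ is the corresponding square for $(X',Y')$, so it is stable. In a cube over it with left and back faces pullbacks, the top span has this form too, for some $(X',Y')$. If the top face is a pushout, the cube is therefore the one obtained by pulling back along $(X',Y')\to(X,Y)$. So all $\M,\N$-pushouts are van Kampen. But for $X=Y=1$ we have the square of Example~\ref{ex:hyper}, and the same calculation shows that (T3) fails.
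\end{example}

The definitions in \cite{CM,EGH} require pullbacks only along members of $\M$. In that generality Corollary~\ref{cor:MN} is false, even if we ask only for those pullbacks to be preserved.

\begin{example}\label{ex:group}
Let $G$ be the group of order two. Let $\K$ be the full subcategory of $G\text{-}\Set\times G\text{-}\Set$ on the pairs $(G,Y)$ with $Y$ finite and free, and the pairs $(1,Y)$ with $Y$ finite and trivial. We call these objects of free and of trivial type; there are no maps from the latter to the former. Let $\M$ consist of the maps which are bijective in the first component and injective in the second. Pullbacks along $\M$ exist. Mapping out of $(G,\emptyset)$ and $(G,G)$ shows that a square in $\K$ is a pullback just when it is one in each component.

Write $Y_Z$ for the second component of an object $Z$. Let $m\colon C\to A$ lie in $\M$, with $Y_A=Y_C+W$, and let $f\colon C\to B$. If $C$ and $B$ have the same type, the pushout is formed in the ambient topos. So is the pushout of the top span of any cube over it with left and back faces pullbacks, and hence the square is van Kampen.

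Otherwise $C$ is of free type, $B$ is of trivial type, and the pushout is $D=(1,Y_B+W/G)$. Take a cube over it with left and back faces pullbacks. Since $G\times G$ is neither $G$ nor $1$, the object $B'$ is of trivial type, and hence so is $D'$, while $C'$ and $A'$ are of free type. Write $Y_{A'}=Y_{C'}+W'$, and let $Y_1$ and $Y_2$ be the inverse images of $Y_B$ and $W/G$ in $Y_{D'}$. The top face is a pushout just when $Y_{B'}\to Y_1$ and $W'/G\to Y_2$ are bijective. The front and right faces are both pullbacks just when $Y_{B'}\to Y_1$ and $W'\to W\times_{W/G}Y_2$ are bijective. These conditions are equivalent because $W$ is free. So $\K$ is an adhesive HLR category.

Now take $C=(G,\emptyset)$, $A=(G,G)$ and $B=(1,\emptyset)$. The automorphism $\sigma$ of $A$ which is non-trivial on the second component only satisfies $\sigma m=m$ and $g\sigma=g$. For a pushout along a monomorphism in a quasitopos, these two equations force $\sigma=1$. Indeed, (T3) holds by Lemma~\ref{lem:necessary}, and $\sigma$ agrees with $1$ on the pullbacks of $\delta$ and of $m_2$ along $(1,\sigma)\colon A\to A_2$. So no faithful functor from $\K$ to a quasitopos preserves both pullbacks and pushouts along $\M$.
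\end{example}

Finally, a standard ultrapower argument shows that Corollary~\ref{cor:all} has no first-order analogue for arbitrary pushouts and Grothendieck quasitoposes.

\begin{example}\label{ex:ultra}
Let $\C$ be an ultrapower of a skeleton of the category of finite sets, by a non-principal ultrafilter on the positive integers. It has the same first-order theory as the category of finite sets, which embeds in $\Set$ with all pushouts preserved.

Let $A_n$ and $B_n$ be the quotients of $C_n=\mathbb Z/2n$ which identify each $2r$ with $2r+1$, and each $2r$ with $2r-1$, respectively. Their pushout over $C_n$ is $1$. These squares define a pushout in $\C$, and the classes of $0$ and $n$ in $A_n$ define a point $1\to A\times A$. Any fixed zigzag joins these classes for only finitely many $n$. So the pullback of each $X_z\to A\times A$ along this point is initial, and these pullbacks are not jointly epic. By Theorem~\ref{thmC}, no embedding of $\C$ in a Grothendieck quasitopos preserves all pushouts.
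\end{example}

\end{document}
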